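\documentclass[a4paper, reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=1.25in]{geometry}

\newcommand{\BA}{\mathbb A}
\newcommand{\BF}{\mathbb F}
\newcommand{\BP}{\mathbb P}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BM}{\mathbb M}
\newcommand{\CE}{\mathcal E}
\newcommand{\CG}{\mathcal G}
\newcommand{\CM}{\mathcal M}
\newcommand{\CO}{\mathcal O}
\newcommand{\CT}{\mathcal T}
\newcommand{\bK}{\mathbf K}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\nc}{\mathrm{nc}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Frac}{Frac}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
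\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Minimal regular models of Shimura curves]{On the $p$-adic uniformization of minimal regular models of quaternionic Shimura curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Consider a totally real number field $F$ and a central division algebra $D$ of dimension $4$ over $F$ which ramifies at every real place with one exception. To an open compact subgroup $\bK\subset(D\otimes\BA_f)^\times$ belongs a Shimura curve $\Sh_\bK$ over $F$; we follow the sign conventions of \cite[\S 8]{BZ2}. Let $\fp$ be a prime of $F$, of any residue characteristic $p$, at which $D$ ramifies. We write $E=F_\fp$, with ring of integers $O$, prime element $\pi$ and residue field $\BF_q$. The completed maximal unramified extension of $E$ is $\breve E$, with ring of integers $\breve O$ and residue field $k$. With a prime element $\Pi$ of $D_\fp$ we put
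\[
H_0=O_{D_\fp}^\times,\qquad H_N=1+\Pi^NO_{D_\fp}\quad(N\geq1).
\]

For $\bK=H_0\bK^\fp$ with $\bK^\fp$ small enough, Boutot and Zink \cite[Thm.~1.1]{BZ2} prove an integral form of Cherednik's theorem \cite{Ch}: the curve $\Sh_\bK$ has a stable model over $O$, and this model is uniformized by the formal Drinfeld halfplane $\hat\Omega$. We extend their theorem to deeper levels at $\fp$ \emph{without enlarging the base ring $O$}. In general no stable model exists over $O$. Its role is taken by the minimal regular model, which at maximal level is the stable one, cf. \cite[Cor.~6.8]{BZ2}. We determine this model completely for all the groups $H_N$.

Let $\check D$ be the totally definite quaternion algebra over $F$ which is split at $\fp$ and is identified with $D$ at all other finite places. Let $\CM\cong\hat\Omega_{\breve O}\times\BZ$ be Drinfeld's moduli space of special formal modules. It has an action of $\check D_\fp^\times\cong\GL_2(E)$ and a Weil descent datum relative to $\breve O/O$. An open subgroup $H\subset H_0$ defines a finite \'etale covering $\BM_H$ of the generic fiber of $\CM$, cf. \S\ref{s:tower}. We denote by $\CM_H$ the normalization of $\CM$ in $\BM_H$. We abbreviate $\CM_N=\CM_{H_N}$ and write $\CM_N^\reg$ for the minimal resolution of $\CM_N$. The group actions and the descent datum of the tower carry over to these formal schemes. For any space $Y$ with an action of $\GL_2(E)$ we set
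\[
[Y]_{\bK^\fp}=\check D^\times\backslash\big(Y\times(D\otimes_F\BA_{F,f}^\fp)^\times/\bK^\fp\big).
\]
For example, if $\CT$ is the Bruhat--Tits tree, then $\CG=[\CT\times\BZ]_{\bK^\fp}$ is the dual graph of the special fiber at maximal level.

For $g\in(D\otimes_F\BA_{F,f}^\fp)^\times$ let $\Gamma_g$ be the group of those $d\in\check D^\times\cap g\bK^\fp g^{-1}$ whose reduced norm is a unit at $\fp$, and let $\bar\Gamma_g$ be its image in $\PGL_2(E)$. We call $\bK=H\bK^\fp$ \emph{small} if
\begin{equation}\label{small}
\text{all $\bar\Gamma_g$ are torsion free, and }\ O_F^\times\cap\bK^\fp\subset H .
\end{equation}
For given $H$ this holds as soon as the level away from $p$ is deep enough; for the second condition one uses Chevalley's theorem \cite{Che}. Our main result is the following.

\begin{theorem}\label{main}
Let $N\geq1$, let $\bK=H_N\bK^\fp$ be small, and let $\widetilde\Sh_\bK$ be the minimal regular model of $\Sh_\bK\otimes_FE$ over $O$. There is an isomorphism of formal schemes
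\begin{equation}\label{unif}
[\CM_N^\reg]_{\bK^\fp}\overset{\sim}{\longrightarrow}(\widetilde\Sh_\bK\otimes_O\breve O)^\wedge .
\end{equation}
It respects the Weil descent data and, for varying $\bK^\fp$, the Hecke operators in $(D\otimes\BA_f)^\times$.

The special fiber of \eqref{unif} is a divisor with strict normal crossings whose components are projective lines. With $m=(q^2-1)q^{N-1}$, the components and their intersections are as follows.
\begin{enumerate}
\item[(a)] To each vertex of $\CG$ corresponds one component. It has multiplicity $m$ and self-intersection $-(q^N-q^{N-1}+1)$.
\item[(b)] To each edge of $\CG$ corresponds a chain of $2q-3$ components which joins the components of its two vertices. The multiplicities are
\[
\frac{m}{q+1}\cdot(q,\ q-1,\ \ldots,\ 2,\ \ldots,\ q-1,\ q).
\]
The middle component has self-intersection $-3$, the others $-2$.
\item[(c)] Each component of type {\rm(a)} meets the first member of $q^N-q$ further chains, indexed by $\BP^1(\BF_{q^N})\setminus\BP^1(\BF_q)$. Each of them consists of $q-1$ components of self-intersection $-2$, with multiplicities
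\[
\frac mq\cdot(q-1,\ q-2,\ \ldots,\ 1).
\]
\end{enumerate}
\end{theorem}

In concrete terms, the left hand side of \eqref{unif} is a finite disjoint union of quotients of a connected component of $\CM_N^\reg$ by groups $\bar\Gamma_g$. As an application we find that, for $N\geq2$, the smallest ramification index of an extension of $E$ over which $\Sh_\bK$ has a point is $(q^2-1)q^{N-2}$, cf. Corollary \ref{points}.

The heart of the matter is a local theorem. It shows that only two singularities occur in the whole Drinfeld tower, however wild the covering is.

\begin{theorem}\label{local}
Let $N\geq1$ and let $C$ be a component of the special fiber of $\CM$.
\begin{enumerate}
\item[(i)] The morphism $\CM_N\to\CM$ is a homeomorphism. The reduced inverse image $C_N$ of $C$ is a projective line, purely inseparable of degree $q^{N-1}$ over $C$. It has multiplicity $(q^2-1)q^{N-1}$ in the special fiber.
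\item[(ii)] The singular points of $\CM_N$ on $C_N$ are exactly the points over $C(\BF_{q^N})$.
\item[(iii)] Over a point of $C(\BF_q)$ the singularity is the tame cyclic quotient singularity $\frac1{q^2-1}(1,-q)$. Over the other points of $C(\BF_{q^N})$ it is of type $A_{q-1}$.
\end{enumerate}
\end{theorem}

For an arbitrary open subgroup $H\subset H_0$ we deduce a uniformization of the minimal model with normal crossings. Again all components are projective lines, and the dual graph arises from $\CG$ by subdividing edges and attaching trees, cf. Theorem \ref{allH}. One would like the description by toric singularities to persist for every $H$. It does if $H\cap H_1$ is one of the groups $H_N$, but we show that it is false whenever $H$ contains some $H_N$ with index $p$, cf. Propositions \ref{tame} and \ref{fail}. For general $H$ we do not determine the trees or the multiplicities.

We explain the method. Because of the action of the roots of unity of $D_\fp$, only few monomials occur in the power series which describe the isogeny $\Pi$ of the universal formal module. At a double point of $\CM$ this allows us to solve the equation $\Pi P_{N+1}=P_N$ for the torsion points by extracting $q$-th roots of two parameters, up to units. Along a component $C$, the leading terms of $\Pi$ identify a vector bundle of rank $2$ with its Frobenius pull back. Since $C$ is simply connected, this determines the leading terms, and the normalizations can be computed one level after the other.

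The paper is arranged as follows. In \S\ref{s:tower} we state the known results which we use. In \S\ref{s:module} we study the leading terms of $\Pi$. The local rings of $\CM_N$ are computed in \S\ref{s:double} and \S\ref{s:smooth}, and the two theorems above are proved in \S\ref{s:unif}. General $H$ is treated in \S\ref{s:other}. The final \S\ref{s:toric} is an appendix on toric singularities.

We add some remarks on earlier work. At primes where $D$ splits, regular models of arbitrary principal level are furnished by Drinfeld level structures \cite{Dr1}, \cite{KM}, \cite{Car}. Theorem \ref{local} is a counterpart at the ramified primes. The uniformization of the generic fiber is known for all $H$ by \cite{Dr2}, \cite{BZ1}, \cite{Va}, see also \cite{RZ}, and we use it. Integral uniformization has been extended to unitary Shimura curves in \cite{KRZ}, \cite{RW}. Shen and Wu \cite{SW} treat Shimura varieties of abelian type, integrally at parahoric level and on the generic fiber at deeper level.

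The tame case $N=1$ of Theorem \ref{local} is essentially known. It follows from Raynaud's equations \cite{Ray}, as used by Teitelbaum \cite{Te} and Pan \cite{Pan}; toric models for such levels are the subject of Pappas and Rapoport \cite{PR}. For $N\geq2$ we know of no earlier description of $\CM_N$ or of $\widetilde\Sh_\bK$, even for $F=\BQ$. Weinstein's semi-stable models \cite{We} of the Lubin--Tate tower, for odd $p$, answer a different question, since they live over ramified extensions of $\breve O$. The use of coordinates on the universal module has a precedent in Genestier's work \cite{Ge} in equal characteristic. The argument of \S\ref{s:module} was suggested by Moret-Bailly's families \cite{MB} over $\BP^1$.

\section{The Drinfeld tower}\label{s:tower}

Let $\Delta=D_\fp^{\rm opp}$. We do not distinguish between subgroups of $\Delta^\times$ and of $D_\fp^\times$. Throughout we put
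\[
n=q^2-1,\qquad m_N=nq^{N-1}.
\]
We choose $\Pi$, and a cyclic group $\mu\subset O_\Delta^\times$ of order $n$, such that $\Pi^2=\pi$ and $\Pi\zeta=\zeta^q\Pi$ for $\zeta\in\mu$. We fix one of the two $O$-embeddings $O[\mu]\to\breve O$.

A special formal $O_\Delta$-module over a scheme over $\Spf\breve O$ is a formal group of dimension $2$ with an action of $O_\Delta$, subject to three conditions. The ring $O$ acts on the Lie algebra through the structure morphism. The endomorphism $\Pi$ is an isogeny of degree $q^2$. The Lie algebra is the sum of two line bundles, on which $\zeta\in\mu$ acts by $\zeta$ and by $\zeta^q$. The formal scheme $\CM$ classifies these objects together with a quasi-isogeny modulo $\pi$ to a fixed one. Let $X$ be the universal object.

\begin{theorem}[Drinfeld \cite{Dr2}, cf. {\cite[Ch.~I, II]{BC}}]\label{Dr}
There is an isomorphism $\CM\cong\hat\Omega_{\breve O}\times\BZ$. In particular $\CM$ is regular, and its special fiber is reduced with dual graph $\CT\times\BZ$. Each component is a projective line with an $\BF_q$-structure. It meets the others transversally, exactly in its $q+1$ rational points.

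The operator $\Pi$ maps each summand of $\Lie X$ to the other. On a connected component of $\CM$, the zero divisor of one of these two maps is the sum of the lines of the even vertices. That of the other is the sum of the lines of the odd vertices.
\end{theorem}

We call a closed point of $\CM$ a \emph{double point} or a \emph{smooth point} according to its nature in the special fiber.

On the generic fiber, $\BM_{H_N}=X[\Pi^N]\setminus X[\Pi^{N-1}]$ is a finite \'etale Galois covering with group $H_0/H_N$, of order $nq^{2N-2}$. The transition maps are given by $\Pi$. For $H\supset H_N$ one puts $\BM_H=\BM_{H_N}/H$. The group $\GL_2(E)$ acts on each $\BM_H$, and $D_\fp^\times$ acts on the tower. The Weil descent datum of $\CM$ composes the quasi-isogeny with the Frobenius and does not change $X$; therefore it lifts to the tower. On $\CM$ itself it is the datum which appears in \cite[Thm.~1.1]{BZ2}.

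\begin{theorem}[\cite{Dr2} for $F=\BQ$; \cite{BZ1} and {\cite[\S 5]{Va}} in general]\label{generic}
For $\bK=H\bK^\fp$ there are isomorphisms of rigid spaces
\[
[\BM_H]_{\bK^\fp}\cong(\Sh_\bK\otimes_F\breve E)^{\rm rig},
\]
compatible with change of level, Hecke operators and Weil descent data.
\end{theorem}

Let $\Spf\Lambda\subset\CM$ be open. The covering $\BM_H$ is given by a finite \'etale $\Lambda[1/p]$-algebra, and $\CM_H$ by the integral closure of $\Lambda$ in it. The ring $\Lambda$ is excellent \cite{Val}. Hence this integral closure is finite and commutes with formal localization and with completion at a point.

For a closed point $x\in\CM$ we use the following notation. We put $R_0=\hat\CO_{\CM,x}$, and $R_N$ is the product of the complete local rings of $\CM_N$ at the points over $x$. Thus $R_N$ is the integral closure of $R_0$ in an \'etale algebra of degree $nq^{2N-2}$ over $\Frac R_0$. There are tautological points $P_N\in X(R_N)$, with $\Pi P_1=0$ and $\Pi P_{N+1}=P_N$.

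\section{The universal formal module and its reduction modulo $\pi$}\label{s:module}

Since $n$ is prime to $p$, we find locally on $\CM$ coordinates $A,B$ of $X$ with
\[
\zeta^*A=\zeta^qA,\qquad\zeta^*B=\zeta B\qquad(\zeta\in\mu).
\]
We call them \emph{homogeneous}. The linear terms of $\Pi^*A$ and $\Pi^*B$ have the form $uB$ and $vA$, where $uv=\pi$. The divisors of $u$ and $v$ are given by Theorem \ref{Dr}. Passing to the other embedding $O[\mu]\to\breve O$ exchanges $A$ with $B$ and $u$ with $v$.

\begin{lemma}\label{monomials}
Each monomial $A^iB^j\neq B$ which occurs in $\Pi^*A$ satisfies
\begin{equation}\label{cong}
qi+j\in q^2+n\BZ_{\geq0},\qquad i+qj\in q+n\BZ_{\geq0}.
\end{equation}
At a double point the coefficient of $A^q$ in $\Pi^*A$ is a unit. The same statements hold with $A$ and $B$ exchanged.
\end{lemma}

\begin{proof}
From $\Pi\zeta=\zeta^q\Pi$ we get $\zeta^*\Pi^*A=\zeta\,\Pi^*A$. So $qi+j\equiv1$, and hence $i+qj\equiv q$, modulo $n$. Since $0<q<n$, and since $qi+j=1$ only for the monomial $B$, we obtain \eqref{cong}. Adding the two relations gives $i+j\geq q$, with equality only for $A^q$.

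At a double point $u=v=0$. There $\Pi^*A$ and $\Pi^*B$ are series in $k[[A,B]]$ of order at least $q$. The colength of the ideal which they generate is at least the product of their orders, and it equals $\deg\Pi=q^2$. So both orders are $q$.
\end{proof}

Now let $C$ be a component of the special fiber. By symmetry we assume that $u$ vanishes on $C$. Near a smooth point of $C$ the function $v$ is a unit, and we can take $A=\Pi^*B$. In these coordinates
\begin{equation}\label{Phi}
\Pi(A,B)=(\Phi(A,B),A),\qquad\Phi(A,B)=\pi B+\sum_{qi+j\geq q^2}\phi_{ij}A^iB^j .
\end{equation}
We put $\alpha=\phi_{q,0}$ and $\beta=\phi_{0,q^2}$. The kernel of $\Pi$ is given by $A=0=\Phi(0,B)$ and has order $q^2$. Therefore $\beta$ is a unit.

\begin{proposition}\label{leading}
The coefficients $\phi_{ij}$ with $qi+j=q^2$ and $0<i<q$ vanish on $C$. There is an isomorphism $c\colon C\to\BP^1$, defined over $\BF_q$, with the following property. Near each smooth point of $C$ one can choose $B$ such that the identity
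\begin{equation}\label{identity}
t-c=\alpha\,(t-c^q)+\beta\,(t-c^{q^2})
\end{equation}
holds in the polynomial ring $\CO_C[t]$.
\end{proposition}

\begin{proof}
We restrict $X$ to $C$ and give $A$ the weight $q$ and $B$ the weight $1$. In a second system $A_*,B_*$ of homogeneous coordinates, $A_*$ involves only monomials of weight $\equiv q$ modulo $n$, hence of weight $\geq q$, and $B_*$ only monomials of weight $\geq1$. So the descending filtration by weight is defined on all of $C$. Its graded pieces $\mathrm{gr}^r$ are vector bundles. Locally $\mathrm{gr}^1$ has the basis $B$, and $\CE=\mathrm{gr}^q$ has the basis $A,B^q$. The Frobenius pull back $\CE^{(q)}$ is the subbundle of $\mathrm{gr}^{q^2}$ with the basis $A^q,B^{q^2}$. As $u=0$, Lemma \ref{monomials} shows that $\Pi^*$ multiplies weights by at least $q$. It induces $\CO_C$-linear maps $\mathrm{gr}^r\to\mathrm{gr}^{qr}$.

We first work with the coordinates \eqref{Phi}, and with the corresponding coordinates $A,B,A',B'$ on $X\times X$. Let $\Sigma$ be the addition of $X$. By homogeneity $\Sigma^*B=B+B'$ up to terms of weight $\geq q^2$. Applying $\Pi^*$ once and twice, we get $\Sigma^*A=A+A'$ up to weight $\geq q^3$, and $\Sigma^*\Phi=\Phi(A,B)+\Phi(A',B')$ up to weight $\geq q^4$. So the part of $\Phi$ of weight $q^2$ is an additive polynomial, and must be $\alpha A^q+\beta B^{q^2}$. This is the first assertion.

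It follows that $\Pi^*$ maps $\CE$ to $\CE^{(q)}$, at first on a dense open set and then everywhere. The map
\[
\Pi^*\colon\CE\longrightarrow\CE^{(q)}
\]
is an isomorphism. Indeed, at a smooth point it sends $A$ to $\alpha A^q+\beta B^{q^2}$ and $B^q$ to $A^q$. At a double point its matrix is triangular with invertible diagonal, by Lemma \ref{monomials}. For the same reasons $\Pi^*\colon\mathrm{gr}^1\to\CE$ vanishes nowhere.

The solutions of $\Pi^*e=e^q$ form an \'etale local system of $\BF_q$-vector spaces of rank $2$ which spans $\CE$, cf. \cite[Prop.~4.1.1]{Kz}. It is constant because $C\cong\BP^1_k$. Let $e_1,e_2$ be a basis, and write locally $\Pi^*B=b_1e_1+b_2e_2$ in $\CE$. Then $\Pi^*(B^q)=\Pi^*(b_1^qe_1+b_2^qe_2)$, hence $B^q=b_1^qe_1+b_2^qe_2$. We obtain
\[
v\,A\wedge B^q=\Pi^*B\wedge B^q=(b_1b_2^q-b_1^qb_2)\,e_1\wedge e_2 .
\]
Therefore the morphism $c=-b_1/b_2\colon C\to\BP^1$ pulls back the reduced divisor $\BP^1(\BF_q)$ to the divisor of $v$ on $C$. By Theorem \ref{Dr} the latter is the reduced divisor $C(\BF_q)$. So $c$ has degree one. It is defined over $\BF_q$, because it maps three rational points to rational points.

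At a smooth point $b_2$ is a unit, and we rescale $B$ such that $b_2=1$. With $A=\Pi^*B$ we then have $A=e_2-ce_1$ and $B^q=e_2-c^qe_1$ in $\CE$. The equation $\Pi^*A=\alpha A^q+\beta B^{q^2}$ becomes
\[
e_2^q-ce_1^q=\alpha\,(e_2^q-c^qe_1^q)+\beta\,(e_2^q-c^{q^2}e_1^q),
\]
which is \eqref{identity}.
\end{proof}

\section{The local rings at the double points}\label{s:double}

In this section $x$ is a double point, so that $u,v$ are regular parameters of $R_0$. We write $P_N=(A_N,B_N)$ in homogeneous coordinates, and we use the sign $\sim$ for equality up to a unit. Let $G$ be the group of $n$-th roots of unity in $\breve O$.

\begin{proposition}\label{double}
For $N\geq1$ there is a regular local ring $S_N$, finite over $R_0$, with regular parameters $\xi_N,\eta_N$ and with an $R_0$-linear action of $G$,
\[
\omega\colon(\xi_N,\eta_N)\longmapsto(\omega\xi_N,\ \omega^{-q}\eta_N),
\]
such that
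\[
R_N=S_N^G,\qquad P_N=(\xi_N^q\eta_N,\ \xi_N\eta_N^q),\qquad u\sim\xi_N^{m_N},\qquad v\sim\eta_N^{m_N}.
\]
Moreover $A_N\sim A_{N+1}^q$ and $B_N\sim B_{N+1}^q$ in $R_{N+1}$.
\end{proposition}

\begin{proof}
The substitution $A=\xi^q\eta$, $B=\xi\eta^q$ turns $A^iB^j$ into $\xi^{qi+j}\eta^{i+qj}$. By Lemma \ref{monomials} there are units $f,g\in R_0[[\xi^n,\eta^n]]$ with
\begin{equation}\label{Pixi}
\Pi(\xi^q\eta,\ \xi\eta^q)=\big(u\xi\eta^q+f\xi^{q^2}\eta^q,\ \ v\xi^q\eta+g\xi^q\eta^{q^2}\big).
\end{equation}
We construct inductively rings $S_N$ such that the points $Q_N=(\xi_N^q\eta_N,\xi_N\eta_N^q)\in X(S_N)$ satisfy $\Pi Q_1=0$ and $\Pi Q_{N+1}=Q_N$. We begin with
\[
S_1=R_0[[\xi,\eta]]/(u+f\xi^n,\ v+g\eta^n).
\]
This ring has dimension at least $2$, and its maximal ideal is generated by the classes $\xi_1,\eta_1$ of $\xi,\eta$. So it is regular of dimension $2$. Modulo $(u,v)$ it is $k[[\xi,\eta]]/(\xi^n,\eta^n)$. Hence it is finite over $R_0$, and then free of rank $n^2$. By \eqref{Pixi} we have $\Pi Q_1=0$, and $G$ acts as required.

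Suppose that $S_N$ is constructed. Since $m_N\geq q$, the elements $u/\xi_N^q$ and $v/\eta_N^q$ lie in $S_N$. We consider the following equations for units $a,b\in S_N[[\xi,\eta]]$:
\begin{equation}\label{ab}
fa^qb+\frac{u}{\xi_N^q}\,\xi b=1,\qquad gab^q+\frac{v}{\eta_N^q}\,\eta a=1.
\end{equation}
Modulo the maximal ideal they prescribe a value of the map $(a,b)\mapsto(a^qb,ab^q)$. This is an isogeny of tori of degree $n$, hence \'etale. By Hensel's lemma there is a solution, and it is determined by its residue class. We set
\[
S_{N+1}=S_N[[\xi,\eta]]/(\xi^q-a\xi_N,\ \eta^q-b\eta_N).
\]
As before this ring is regular, the classes $\xi_{N+1},\eta_{N+1}$ of $\xi,\eta$ are regular parameters, and it is free of rank $q^2$ over $S_N$. We have $\xi_N\sim\xi_{N+1}^q$ and $\eta_N\sim\eta_{N+1}^q$. In $S_{N+1}$ the first coordinate of \eqref{Pixi} is
\[
u\xi\cdot b\eta_N+f\cdot a^q\xi_N^q\cdot b\eta_N=\xi_N^q\eta_N,
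\]
by \eqref{ab}. The second is $\xi_N\eta_N^q$ by symmetry. Thus $\Pi Q_{N+1}=Q_N$.

We let $\omega\in G$ act on $S_N[[\xi,\eta]]$ through $\omega^q$ on $S_N$ and by $(\xi,\eta)\mapsto(\omega\xi,\omega^{-q}\eta)$. The coefficients of \eqref{ab} are invariant, and so are $a$ and $b$ by uniqueness. Hence the action passes to $S_{N+1}$. This completes the construction.

Since $Q_1\neq0$ and $S_N$ is normal, the point $Q_N$ defines a homomorphism $R_N\to S_N^G$ which takes $P_N$ to $Q_N$. Let $L$ be the field generated over $\Frac R_0$ by the coordinates of $Q_N$. It contains $\xi_N^n$ and $\xi_N^q\eta_N$. By Nakayama's lemma $S_N=R_0[\xi_N,\eta_N]$. So $\Frac S_N=L(\xi_N)$ has degree at most $n$ over $L$. It follows that $L=(\Frac S_N)^G$, which has degree $nq^{2N-2}$ over $\Frac R_0$. This is the full degree of $R_N$, and we conclude that $R_N=S_N^G$.
\end{proof}

\begin{corollary}\label{doubleres}
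The ring $R_N$ is toric in the sense of \S\ref{s:toric}, with the monomials
\[
A_N^iB_N^j,\qquad(i,j)\in\BZ^2,\quad qi+j\geq0,\quad i+qj\geq0.
\]
Its boundary is the reduced special fiber. It has two regular branches, each of multiplicity $m_N$. The exceptional locus of the minimal resolution is the chain of Theorem \ref{main} {\rm(b)}.
\end{corollary}

\begin{proof}
These are the $G$-invariant monomials in $\xi_N,\eta_N$. The surjection $\breve O[[\xi,\eta]]\to S_N$ remains surjective on $G$-invariants. So the maximal ideal of $R_N$ is generated by $\pi$ and the nontrivial invariant monomials. We may omit $\pi$, because
\begin{equation}\label{pidouble}
\pi=uv\sim(A_NB_N)^{m_N/(q+1)}.
\end{equation}
The two branches have the rings $k[[\eta_N^n]]$ and $k[[\xi_N^n]]$.

The cone is spanned by $(q,1)$ and $(1,q)$. We subdivide it by the vectors
\[
(q,1),\ (q-1,1),\ \ldots,\ (1,1),\ \ldots,\ (1,q-1),\ (1,q).
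\]
Neighbors form bases of $\BZ^2$. We have $(2,1)+(1,2)=3\cdot(1,1)$, and every other interior vector is half the sum of its neighbors. By \eqref{pidouble} the vector $(i,j)$ gives a curve of multiplicity $(i+j)m_N/(q+1)$.
\end{proof}

\section{The local rings at the smooth points}\label{s:smooth}

In this section $x\in C$ is a smooth point, so that $c(x)\in k\setminus\BF_q$. We use coordinates as in \eqref{Phi} and \eqref{identity}. The points $P_N=(A_N,B_N)$ satisfy
\[
A_1=0,\qquad A_{N+1}=B_N,\qquad\Phi(B_N,B_{N+1})=A_N .
\]
In the perfect closure of $\Frac(R_0/\pi)$ we put
\[
c_N=c^{1/q^{N-1}},\qquad\bar R_N=k[[c_N-c_N(x)]],\qquad y_N=\frac{c_N-c}{c_N-c^q}.
\]
Thus $\bar R_1=R_0/\pi$ and $\bar R_{N+1}=\bar R_N^{1/q}$. The numerator and the denominator of $y_N$ do not both vanish at $x$. The denominator is $c_N-c_N^{q^N}$. So $y_N$ has a pole at $x$ exactly if $x\in C(\BF_{q^N})$. Substituting $t=c_N$ in \eqref{identity}, we get the recursion
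\begin{equation}\label{rec}
\frac{y_N-\alpha}{\beta}=\frac{c_N-c^{q^2}}{c_N-c^q}=y_{N+1}^{-q}.
\end{equation}

\begin{proposition}\label{smooth}
Let $N\geq1$. The ring $R_N$ is a local domain with a unique prime ideal $\fq_N$ minimal over $\pi$, and $R_N/\fq_N=\bar R_N$. At $\fq_N$ the element $B_N$ has order $1$, the element $\pi$ has order $m_N$, and $A_N/B_N^q$ is integral with residue class $y_N$. Furthermore:
\begin{enumerate}
\item[(I)] If $x\notin C(\BF_{q^N})$, then $\fq_N=B_NR_N$. In particular $R_N$ is regular.
\item[(II)] If $x\in C(\BF_{q^N})$, then $s_N=B_N^q/A_N$ lies in $R_N$, and
\[
R_N=\tilde R/(\tilde B^q-\tilde s\tilde A).
\]
Here $\tilde R$ is a complete regular local ring of dimension $3$ with regular parameters $\tilde A,\tilde B,\tilde s$ which lift $A_N,B_N,s_N$.
\end{enumerate}
\end{proposition}

\begin{proof}
The series $\Phi(0,B)/B=\pi+\beta B^n+\cdots$ defines a quotient of $R_0[[B]]$ which is regular and free of rank $n$ over $R_0$. This is $R_1$. Since $A_1=0=y_1$, the assertion holds for $N=1$, and we are in case (I).

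We assume the assertion for $N$. In each of the two cases we will construct a normal local domain $R'$ of dimension $2$, finite over $R_N$, and an element $B$ of its maximal ideal such that
\begin{equation}\label{goal}
\Phi(B_N,B)=A_N,\qquad\Frac R'=(\Frac R_N)(B).
\end{equation}
We will also find a prime over $\fq_N$ with ramification index $q$ and residue degree $q$. Then $[\Frac R':\Frac R_N]\geq q^2$. Since the scheme $\Pi^{-1}(P_N)$ has degree $q^2$, it follows that $R'=R_{N+1}$ and $B=B_{N+1}$.

\smallskip
\emph{Suppose that {\rm(I)} holds for $N$.} Then $y=A_N/B_N^q$ and $\pi/B_N^q$ lie in $R_N$. We put $h=(y-\alpha)/\beta$. Its class $\bar h\in\bar R_N$ is given by \eqref{rec}. Since $c^q$ and $c^{q^2}$ are $p$-th powers in $\bar R_N$, we find
\[
\frac{d\bar h}{dc_N}=\frac{c^{q^2}-c^q}{(c_N-c^q)^2},
\]
and this is a unit. We choose $s_0\in\breve O$ such that $s_0^q\equiv h$ modulo the maximal ideal, taking $s_0=0$ if $h$ is not a unit. Then $B_N$ and $h-s_0^q$ are regular parameters of $R_N$.

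Consider the power series ring $R_N[[B,s-s_0]]$. In each term $\phi_{ij}B_N^iB^j$ of $\Phi(B_N,B)$ we write $j=qj'+j''$ with $0\leq j''<q$, and we replace $B^j$ by $(sB_N)^{j'}B^{j''}$. From $qi+j\geq q^2$ we get $i+j'\geq q$. So we can divide by $B_N^q$, which leads to the convergent series
\[
\Psi=\frac{\pi}{B_N^q}\,B-y+\sum\phi_{ij}\,B_N^{i+j'-q}s^{j'}B^{j''}.
\]
By construction and by Proposition \ref{leading} it satisfies
\begin{align*}
B_N^q\Psi&\equiv\Phi(B_N,B)-A_N&&\bmod\ (B^q-sB_N),\\
\Psi&\equiv\beta\,(s^q-h)&&\bmod\ (B_N,B).
\end{align*}
The second congruence shows that $\tilde R'=R_N[[B,s-s_0]]/(\Psi)$ is regular of dimension $3$, with the regular parameters $B_N$, $B$, $s-s_0$. We set
\[
R'=\tilde R'/(B^q-sB_N).
\]
This ring has dimension $2$. It is regular if $s_0\neq0$ and toric if $s_0=0$, so it is a normal domain. Modulo the maximal ideal of $R_N$, first $B$ and then $s-s_0$ are nilpotent. Hence $R'=R_N[B,s]$ is finite over $R_N$, and \eqref{goal} holds.

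A prime of $R'$ which contains $\pi$ contains $B_N$ and therefore $B$. For $\fq'=(B_N,B)$ we have
\[
R'/\fq'=\bar R_N[s]/(s^q-\bar h)=\bar R_{N+1},
\]
because we adjoin a $q$-th root of the prime element $\bar h-s_0^q$. By \eqref{rec} the class of $s$ is $y_{N+1}^{-1}\neq0$. So $B$ has order $1$ and $B_N$ has order $q$ at $\fq'$. This proves $R'=R_{N+1}$ and the statements about $\fq_{N+1}=\fq'$.

Finally $s_0=0$ if and only if $y_{N+1}$ has a pole at $x$, that is, if $x\in C(\BF_{q^{N+1}})$. In this case we obtain (II) for $N+1$. Otherwise $s$ is a unit and we obtain (I).

\smallskip
\emph{Suppose that {\rm(II)} holds for $N$.} The only prime minimal over $A_N$ is $(A_N,B_N)$, which must be $\fq_N$, and $A_N$ has order $q$ there. Since $R_N$ is normal and $N\geq2$, it follows that
\begin{equation}\label{pismooth}
\pi\sim A_N^{m_N/q}.
\end{equation}
In particular $\pi/A_N\in R_N$. In the power series ring $R_N[[B,y]]$ we have, by \eqref{Phi} and Proposition \ref{leading},
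\[
\Phi(yB^q,B)=\pi B+\varepsilon_0B^{q^2},\qquad\varepsilon_0\equiv\beta+\alpha y^q\ \bmod(\pi,B).
\]
With the unit $\varepsilon=\varepsilon_0\cdot(1-B\pi/A_N)^{-1}$ we set
\[
R'=R_N[[B,y]]\big/\big(B_N-yB^q,\ \ A_N-\varepsilon B^{q^2},\ \ s_N-\varepsilon^{-1}y^q\big).
\]
We lift $\varepsilon$ and these three equations to the regular ring $\tilde R[[B,y]]$ of dimension $5$. The lifted equations imply $\tilde B^q=\tilde s\tilde A$. Therefore $\dim R'\geq2$. As the maximal ideal of $R'$ is generated by $B$ and $y$, the ring $R'$ is regular of dimension $2$. Both $B$ and $y$ are nilpotent modulo the maximal ideal of $R_N$. So $R'=R_N[B,y]$ is finite over $R_N$. In $R'$ we have $y=B_N/B^q$ and
\[
\Phi(B_N,B)=\pi B+A_N(1-B\pi/A_N)=A_N .
\]
Thus \eqref{goal} holds.

By \eqref{pismooth} the only prime of $R'$ minimal over $\pi$ is $BR'$, and $B_N$ has order $q$ there. In the discrete valuation ring $R'/B=\bar R_N[y]$ the third equation reads $y_N^{-1}=y^q/(\beta+\alpha y^q)$. By \eqref{rec} this means $y^q=y_{N+1}^q$. The numerator of $y_{N+1}$ is $c_{N+1}-c_{N+1}^{q^N}$, which has a simple zero at $x$. So $y_{N+1}$ is a prime element of $\bar R_{N+1}$, and $R'/B=\bar R_{N+1}$. This proves $R'=R_{N+1}$, with all the properties asserted in case (I). That is the case which applies, because $\BF_{q^N}\cap\BF_{q^{N+1}}=\BF_q$.
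\end{proof}

\begin{corollary}\label{smoothres}
In case {\rm(II)} the exceptional locus of the minimal resolution of $R_N$ is the chain of Theorem \ref{main} {\rm(c)}.
\end{corollary}

\begin{proof}
The ring is toric with the monomials $s_N^iB_N^j$, where $j\geq0$ and $qi+j\geq0$. We subdivide its cone by $(0,1),(1,1),\ldots,(q,1)$. Each interior vector is half the sum of its neighbors. By \eqref{pismooth} the element $\pi$ has order $(q-i)m_N/q$ along the curve of $(i,1)$. For $i=0$ this curve is the special fiber, and for $i=q$ it is horizontal.
\end{proof}

\section{The $p$-adic uniformization of the minimal regular model}\label{s:unif}

\begin{proof}[Proof of Theorem \ref{local}]
By Propositions \ref{double} and \ref{smooth} there is exactly one point of $\CM_N$ over each closed point of $\CM$, and exactly one branch of the special fiber over each branch. Being finite, $\CM_N\to\CM$ is a homeomorphism. These branches are regular, so $C_N$ is smooth. By Proposition \ref{smooth} it is purely inseparable of degree $q^{N-1}$ over $C$, hence a projective line, and it has multiplicity $m_N$. The assertions (ii) and (iii) are contained in the two propositions and their corollaries.
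\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{local} and Corollaries \ref{doubleres} and \ref{smoothres}, the special fiber of $\CM_N^\reg$ has strict normal crossings and consists of the strict transforms $Z$ of the curves $C_N$ and of the chains (b) and (c). The intersection number of $Z$ with the whole special fiber is zero:
\[
mZ^2+(q+1)\cdot\frac{qm}{q+1}+(q^N-q)\cdot\frac{(q-1)m}{q}=0.
\]
This gives $Z^2=-(q^N-q^{N-1}+1)$.

We pass to the quotient. Let $Y\subset\CM_N^\reg$ be the part over $\hat\Omega_{\breve O}\times\{0\}$. Since $\check D^\times$ is transitive on the factor $\BZ$, the left hand side of \eqref{unif} is a finite disjoint union of quotients $\Gamma_g\backslash Y$. The kernel of $\Gamma_g\to\bar\Gamma_g$ is $O_F^\times\cap\bK^\fp$. A scalar $z\in O^\times\subset\GL_2(E)$ acts on the tower like $z^{\pm1}\in H_0$. So this kernel acts trivially, by \eqref{small}.

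The group $\bar\Gamma_g$ is discrete and cocompact, cf. \cite[\S 1]{BZ2}. It is torsion free and preserves the parity of the vertices of $\CT$. Hence no nontrivial element maps a vertex to itself or to a neighbor. Therefore $Y\to\bar\Gamma_g\backslash Y$ is a local isomorphism for the Zariski topology, and the special fiber of $[\CM_N^\reg]_{\bK^\fp}$ has the description (a)--(c).

The formal scheme $\bar\Gamma_g\backslash\hat\Omega_{\breve O}$ is projective \cite{Mum}, and $\bar\Gamma_g\backslash Y$ arises from it by a finite morphism and a blowing up. So $[\CM_N^\reg]_{\bK^\fp}$ is the completion of a regular projective flat curve $\mathcal X$ over $\breve O$. By Theorem \ref{generic} and GAGA its generic fiber is $\Sh_\bK\otimes_F\breve E$. The geometric connected components of this curve have genus $\geq2$, since they cover Mumford curves whose graphs have valency $q+1\geq3$.

No component of the special fiber of $\mathcal X$ has self-intersection $-1$. Hence $\mathcal X$ is the minimal regular model of its generic fiber. This model is unique and commutes with the base change $O\to\breve O$, cf. \cite[\S 9.3]{Li}; one applies this to each connected component over its ring of constants. We obtain \eqref{unif}.

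By the functoriality of normalization and of the minimal resolution, the Hecke operators and the descent datum are defined on the left hand side of \eqref{unif}. On the generic fiber they agree with those of the Shimura curve, by Theorem \ref{generic}. Since the models are flat and separated, the descent data correspond. Likewise the Hecke operators extend to $\widetilde\Sh_\bK\otimes\breve O$, compatibly with \eqref{unif}, and then to $\widetilde\Sh_\bK$ by flat descent.
\end{proof}

\begin{remark}
The adjunction formula provides an independent check. The degree of the canonical sheaf on the generic fiber is the sum of $\mathrm{mult}(Z)(-2-Z^2)$ over all components $Z$. The graph $\CG$ has $(q+1)/2$ edges per vertex. So each vertex contributes
\[
m(q^N-q^{N-1}-1)+\frac{q+1}2\cdot\frac{2m}{q+1}=(q-1)\,[H_0:H_N].
\]
At maximal level it contributes $q-1$. This agrees with the Hurwitz formula.
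\end{remark}

\begin{remark}
If one contracts the chains (b) and (c), one obtains $[\CM_N]_{\bK^\fp}$. This is the completion of the normalization, in $\Sh_\bK\otimes\breve E$, of the stable model of \cite{BZ2}. For varying $N$ these normal models form a tower with finite transition maps.
\end{remark}

\begin{corollary}\label{points}
Let $N\geq2$ and let $\bK=H_N\bK^\fp$ be small. If $\Sh_\bK$ has a point over a finite extension $L/E$, then the ramification index $e(L/E)$ is divisible by $(q-1)q^{N-2}$, and
\[
e(L/E)\geq(q^2-1)q^{N-2}.
\]
Equality holds for some such $L$.
\end{corollary}

\begin{proof}
We work over the maximal unramified extension of $E$. The degree of a closed point of the generic fiber is the intersection number of its closure with the special fiber. So it is a sum of multiplicities of components. Conversely, a horizontal curve transversal to a component at a general point gives a closed point whose degree is the multiplicity of that component. All multiplicities in Theorem \ref{main} are divisible by $(q-1)q^{N-2}$, and the smallest is $m/q$.
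\end{proof}

\section{The other level subgroups}\label{s:other}

Let $H\subset H_0$ be any open subgroup. We take the minimal resolution of $\CM_H$, and blow up points at which the special fiber does not have strict normal crossings until none are left. The result $\CM_H^\nc$ is the smallest regular modification of $\CM_H$ whose special fiber has strict normal crossings, cf. \cite[\S\S 9.2, 9.3]{Li}.

\begin{theorem}\label{allH}
Let $\bK=H\bK^\fp$ be small. Then $[\CM_H^\nc]_{\bK^\fp}$ is the completion of the minimal regular model with strict normal crossings of $\Sh_\bK\otimes_F\breve E$, compatibly with the Weil descent data. All components of its special fiber are projective lines. The dual graph is obtained from $\CG$ by subdividing edges and attaching finite trees.
\end{theorem}

\begin{proof}
We choose $N\geq1$ with $H_N\subset H$. By Theorem \ref{local} the morphism $\CM_H\to\CM$ is a homeomorphism, its components are rational, and there is one branch of the special fiber over each branch.

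Let $R_H\subset R_N$ be the complete local rings over a closed point, and let $W\to\Spec R_H$ be the modification given by $\CM_H^\nc$. By blowing up closed points of the minimal resolution of $R_N$ we obtain a scheme $W'$ with a dominant morphism to $W$. The reduced closed fiber of $W'$ is a point or a tree of projective lines. Since $W'$ is proper over a complete local ring, it is simply connected. So the function field of any connected finite \'etale covering of $W$ embeds in $\Frac R_N$, and $\pi_1(W)$ is finite. This is also the fundamental group of the closed fiber of $W$, which therefore is a point or a tree of projective lines. This proves the assertions about the components and the graph.

As in the proof of Theorem \ref{main}, the quotient is the completion of a regular model with strict normal crossings, compatibly with the descent data. If this model were not minimal, one could contract a component and keep these properties. By the minimality of $\CM_H^\nc$ that component is not exceptional over $\CM_H$. But every other component meets the rest of the special fiber in at least $q+1\geq3$ points, and its contraction destroys the normal crossings.
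\end{proof}

\begin{proposition}\label{tame}
Assume that $H\cap H_1=H_N$ for some $N\geq1$, and put $d=[H:H_N]$. Then the components of the special fiber of $\CM_H$ have multiplicity $m_N/d$. The singularities of $\CM_H$ are toric and lie over the sets $C(\BF_{q^N})$. The model of Theorem \ref{allH} is the minimal regular model.
\end{proposition}

\begin{proof}
The number $d$ divides $n$. By the Schur--Zassenhaus theorem we may assume, after conjugation, that $H=\mu_dH_N$ with $\mu_d\subset\mu$. The group $\mu_d$ acts by $(A_N,B_N)\mapsto(\zeta^qA_N,\zeta B_N)$, and trivially on $C_N$.

In case (I) of Proposition \ref{smooth} we complete $B_N$ by an invariant element to a regular system of parameters. The invariants are then regular, with $B_N^d$ in place of $B_N$. At the remaining points $\mu_d$ multiplies the monomials by characters. As in the proof of Corollary \ref{doubleres}, the invariants are toric with the invariant monomials. So $\CM_H^\nc$ is the minimal resolution of $\CM_H$, and its exceptional curves have self-intersection $\leq-2$.

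Let $Z$ be a component which is not exceptional. At a double point the cone is spanned by $\nu=(q,1)/d$ and $\nu'=(1,q)/d$; say $\nu$ belongs to $Z$. With $n'=n/d$, the lattice has the basis $\nu$ and $(\nu'-q\nu)/n'=(-1,0)$. So the neighbor of $\nu$ in the subdivision is $(\nu'+r\nu)/n'$, where $r\geq0$ and $n'$ divides $r+q$. The $q+1$ double points of $Z$ therefore give
\[
-Z^2\geq\frac{(q+1)(r+1)}{n'}>\frac{r+q}{n'}\geq1 .\qedhere
\]
\end{proof}

The next result shows that the description of the double points does not extend to all $H$. For $E=\BQ_p$ it applies, for example, to $H=(1+p\BZ_p)H_3$.

\begin{proposition}\label{fail}
Assume that $H$ contains $H_N$ with index $p$. Then the complete local ring $R_H$ of $\CM_H$ over a double point is not toric with the reduced special fiber as its boundary.
\end{proposition}

\begin{proof}
Let $\sigma$ generate $H/H_N\subset H_1/H_N$. Then $\sigma(P_N)=P_N+Q$ in $X(R_N)$, where $Q$ is a Galois conjugate of $P_{N-l}$ for some $l$ with $1\leq l<N$. The Galois group preserves both branches of the special fiber, and hence the divisors of the coordinates of $P_{N-l}$. So by Proposition \ref{double} the coordinates of $Q$ are $A_N^{q^l}$ and $B_N^{q^l}$, up to units.

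Let $\nu$ be the valuation of the exceptional curve of the vector $(1,1)$. Then $\nu(A_N)=\nu(B_N)=1$, and the residue of $A_N/B_N$ is transcendental over $k$. The nonlinear terms of the group law involve both summands. With $r=q^l-1$ we therefore get
\[
\sigma(A_N)/A_N\equiv1+aA_N^r,\qquad\sigma(B_N)/B_N\equiv1+bB_N^r,
\]
where $a,b$ are units and the congruences are modulo elements with $\nu>r$. A unit $\varepsilon$ of $R_N$ is a series in the monomials with coefficients in $\breve O$, and the nontrivial monomials have $\nu>0$. Hence $\sigma(\varepsilon)/\varepsilon\equiv1$. If $\varepsilon A_N^iB_N^j$ is invariant under $\sigma$, it follows that $iaA_N^r+jbB_N^r\equiv0$. Thus $p$ divides $i$ and $j$.

Suppose that $R_H$ were toric as in the statement. Its monomials are invertible in $R_N[1/p]$. Since $S_N$ is factorial, they have the form $\varepsilon A_N^iB_N^j$, and we have just seen that $(i,j)\in p\BZ^2$. Different monomials have different divisors, hence different exponents. Now take the monomial valuation of $S_N$ which gives $\xi_N,\eta_N$ positive real values that are linearly independent over $\BQ$. The monomials of $R_H$ have distinct values, so they generate the value group of $\Frac R_H$. This group then has index at least $p^2$ in the value group of $\Frac R_N$. That is impossible for an extension of degree $p$.
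\end{proof}

\section{Conventions about toric singularities}\label{s:toric}

Let $\nu,\nu'\in\BZ^2$ be primitive and linearly independent. Let $P\subset\BZ^2$ be the monoid of all $e$ with $\langle\nu,e\rangle\geq0$ and $\langle\nu',e\rangle\geq0$. Let $R$ be a complete noetherian local ring of dimension $2$ with residue field $k$, and let $\chi\colon P\to R$ be a homomorphism to its multiplicative monoid. We call $R$ \emph{toric}, with the \emph{monomials} $\chi(e)$ and the \emph{cone} spanned by $\nu,\nu'$, if the $\chi(e)$ with $e\neq0$ generate the maximal ideal. Each element of $R$ is then a convergent sum of monomials whose coefficients are units or zero. The \emph{boundary} is the locus where some monomial vanishes.

This is the condition of logarithmic regularity of Kato \cite{Ka}. It involves no base ring, and the multiplicities of the special fiber may be divisible by $p$. We use the following facts, cf. \cite[(4.1), (10.4)]{Ka}. The ring $R$ is a normal domain. Let
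\[
\nu=\nu_0,\ \nu_1,\ \ldots,\ \nu_{r+1}=\nu'
\]
be a subdivision of the cone in which neighboring vectors form bases of $\BZ^2$. It defines a resolution of $\Spec R$. The inverse image of the boundary is a chain $Z_0,\ldots,Z_{r+1}$ with strict normal crossings. The curves $Z_1,\ldots,Z_r$ are projective lines over $k$ and form the exceptional locus. The order of $\chi(e)$ along $Z_i$ is $\langle\nu_i,e\rangle$.

Since the divisor of $\chi(e)$ has degree zero on each exceptional curve, it follows that
\[
\nu_{i-1}+\nu_{i+1}=-(Z_i^2)\,\nu_i\qquad(1\leq i\leq r).
\]
The resolution is minimal if $Z_i^2\leq-2$ for all these $i$.

\begin{thebibliography}{KRZ}

\bibitem[BC]{BC} J.-F. Boutot, H. Carayol, \textit{Uniformisation $p$-adique des courbes de Shimura: les th\'eor\`emes de \v Cerednik et de Drinfeld}, Ast\'erisque {\bf 196--197} (1991), 45--158.

\bibitem[BZ1]{BZ1} J.-F. Boutot, Th. Zink, \textit{The $p$-adic uniformization of Shimura curves}, preprint 95--107, Univ. Bielefeld (1995).

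\bibitem[BZ2]{BZ2} J.-F. Boutot, Th. Zink, \textit{On the $p$-adic uniformization of quaternionic Shimura curves}, arXiv:2212.06886.

\bibitem[Car]{Car} H. Carayol, \textit{Sur la mauvaise r\'eduction des courbes de Shimura}, Compositio Math. {\bf 59} (1986), 151--230.

\bibitem[Ch]{Ch} I. V. Cherednik, \textit{Uniformization of algebraic curves by discrete arithmetic subgroups of $\PGL_2(k_w)$ with compact quotient spaces}, Mat. Sb. {\bf 100} (1976), 59--88.

\bibitem[Che]{Che} C. Chevalley, \textit{Deux th\'eor\`emes d'arithm\'etique}, J. Math. Soc. Japan {\bf 3} (1951), 36--44.

\bibitem[Dr1]{Dr1} V. G. Drinfeld, \textit{Elliptic modules}, Mat. Sb. {\bf 94} (1974), 594--627.

\bibitem[Dr2]{Dr2} V. G. Drinfeld, \textit{Coverings of $p$-adic symmetric domains}, Funkcional. Anal. i Prilo\v zen. {\bf 10} (1976), no.~2, 29--40.

\bibitem[Ge]{Ge} A. Genestier, \textit{Espaces sym\'etriques de Drinfeld}, Ast\'erisque {\bf 234} (1996).

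\bibitem[Ka]{Ka} K. Kato, \textit{Toric singularities}, Amer. J. Math. {\bf 116} (1994), 1073--1099.

\bibitem[Kz]{Kz} N. Katz, \textit{$p$-adic properties of modular schemes and modular forms}, in: Modular functions of one variable III, Lecture Notes in Math. {\bf 350}, Springer, 1973, 69--190.

\bibitem[KM]{KM} N. Katz, B. Mazur, \textit{Arithmetic moduli of elliptic curves}, Ann. of Math. Studies {\bf 108}, Princeton Univ. Press, 1985.

\bibitem[KRZ]{KRZ} S. Kudla, M. Rapoport, Th. Zink, \textit{On the $p$-adic uniformization of unitary Shimura curves}, arXiv:2007.05211.

\bibitem[Li]{Li} Q. Liu, \textit{Algebraic geometry and arithmetic curves}, Oxford Univ. Press, 2002.

\bibitem[MB]{MB} L. Moret-Bailly, \textit{Familles de courbes et de vari\'et\'es ab\'eliennes sur $\BP^1$, II}, Ast\'erisque {\bf 86} (1981), 125--140.

\bibitem[Mum]{Mum} D. Mumford, \textit{An analytic construction of degenerating curves over complete local rings}, Compositio Math. {\bf 24} (1972), 129--174.

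\bibitem[Pan]{Pan} L. Pan, \textit{First covering of Drinfel'd upper half plane and Banach representations of $\GL_2(\BQ_p)$}, arXiv:1510.03006.

\bibitem[PR]{PR} G. Pappas, M. Rapoport, \textit{Toric schemes and integral models for Shimura varieties with $\Gamma_1(p)$-type level}, arXiv:2602.23245.

\bibitem[RW]{RW} M. Rapoport, H. Wang, \textit{On optimal $p$-adic uniformization of unitary Shimura curves}, arXiv:2605.19443.

\bibitem[RZ]{RZ} M. Rapoport, Th. Zink, \textit{Period spaces for $p$-divisible groups}, Ann. of Math. Studies {\bf 141}, Princeton Univ. Press, 1996.

\bibitem[Ray]{Ray} M. Raynaud, \textit{Sch\'emas en groupes de type $(p,\ldots,p)$}, Bull. Soc. Math. France {\bf 102} (1974), 241--280.

\bibitem[SW]{SW} X. Shen, P. Wu, \textit{On $p$-adic uniformization of Shimura varieties}, arXiv:2611.40550.

\bibitem[Te]{Te} J. Teitelbaum, \textit{Geometry of an \'etale covering of the $p$-adic upper half plane}, Ann. Inst. Fourier {\bf 40} (1990), 69--78.

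\bibitem[Val]{Val} P. Valabrega, \textit{A few theorems on completion of excellent rings}, Nagoya Math. J. {\bf 61} (1976), 127--133.

\bibitem[Va]{Va} Y. Varshavsky, \textit{$p$-adic uniformization of unitary Shimura varieties II}, J. Differential Geom. {\bf 49} (1998), 75--113.

\bibitem[We]{We} J. Weinstein, \textit{Semistable models for modular curves of arbitrary level}, Invent. Math. {\bf 205} (2016), 459--526.

\end{thebibliography}
\end{document}
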